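# Reproducing measures and the threshold of their positivity for coherent transforms over a cylinder and a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coherent transforms that Karasev and Novikova attached to the complex structures $\bar z=\tau t+g(t)+is$ on a cylinder and on a torus. A real reproducing measure is constructed for every structure of this family, with no convergence hypothesis. For fixed $g$ with $\operatorname{Re}g'$ bounded, we then determine the value $\tau_c$ at which positivity sets in as $\hbar\to0$. Above $\tau_c$ there is a positive reproducing measure close to the Liouville measure. Below $\tau_c$ the variation of every reproducing measure is exponentially large along a sequence of representations. The value $\tau_c$ is finite exactly when $\operatorname{Re}g'$ extends to a bounded holomorphic function in a strip. For nearly flat structures it tends to $\pi/(4d_*)$, where $d_*$ is the supremum of the half-widths of such strips.

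## 1. Introduction

A *reproducing measure* is a measure on the base manifold against which the projectors onto coherent states integrate to the identity. Once it is known, the norm of an antiholomorphic section and the coherent transform become integrals.

For the plane and for homogeneous Kähler manifolds, this measure is a multiple of the Liouville measure [3, 4]. Without a transitive group it must be found from a linear integral equation. Karasev [2, §2] solved that equation in formal powers of $\hbar$ and pointed out that the existence of a true solution is open in general.

Karasev and Novikova [1] considered algebras whose symplectic leaves are cylinders or tori, with the complex structures $\bar z=\tau t+g(t)+is$, $\tau>\tau_0$. Their main results, Theorems 4.1 and 4.2, give the partition of unity and the integral form of the coherent transform. These theorems presuppose that an integral in the imaginary direction, formula (4.4) of [1], converges and obeys a growth bound. The authors note that they have no general conditions for its convergence. In fact it diverges already for $g=\sin t$, and when it converges its sign is not evident.

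The question is a two-sided Stieltjes moment problem [5]. For deformed oscillators, Irac-Astaud and Rideau [6] found examples with and without a positive solution. Signed solutions of moment problems go back to Boas [7], but his theorem does not control the absolute moments, which we need. Bisgaard [8] and Katkova and Vishnyakova [9] obtained positive solutions for strongly log-convex sequences; here this requires $\tau$ to be of order $1/\hbar$. Sun [10] showed that an inner product on sections of a fixed line bundle need not come from a positive measure. These results do not decide what happens for a given complex structure as $\hbar\to0$.

In this paper we first remove the convergence hypothesis (Theorem 3.1). One would then like a positive measure with the Liouville limit for every $\tau>\tau_0$. This is false on every torus with nonconstant $\operatorname{Re}g'$. Our main result, Theorem 4.1, gives the true range $\tau>\tau_c$, where $\tau_c$ is defined by a continuation property of explicit curves and does not involve $\hbar$. Section 5 relates $\tau_c$ to analyticity. We do not treat the endpoint $\tau=\tau_c$. Along the resonant values $\hbar=T/N$ alone, we prove that analyticity is necessary but do not locate the threshold.

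Several tools are borrowed. The function $\Psi$ of §4 is the logarithm of a Szegő function, an object familiar from the study of small eigenvalues of Hankel matrices (cf. [11]). The function $D$ solves an obstacle problem. Continuing a Cauchy transform to obtain the Schwarz function of a curve is standard for free boundaries [12]. Interpolation by means of the $\bar\partial$-equation follows [13, 14].

## 2. Complex structures and moment problems

We recall the construction of [1]; the form of the commutation relations plays no role. The surface $\mathfrak X$ has Darboux coordinates $t$ and $s\bmod 2\pi$, where $t$ is the time along a trajectory of the flow defining the algebra. A smooth complex function $g$ and a number $\tau$ define the coordinate
$$\bar z=\tau t+g(t)+is,\qquad \gamma:=\operatorname{Re}g',\qquad \tau>\tau_0:=-\inf\gamma .$$
Put $k=1/\hbar$, $\beta=\tau-\tau_0$, and
$$u(t)=\tau t^2+2\int_0^t\operatorname{Re}g,\qquad x=z+\bar z=u'(t),\qquad \varphi(x)=\max_t\,(tx-u(t)).$$
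Thus $u''\ge2\beta$.

By [1, (3.6), (3.10)], the functions $e^{n\bar z}$ are orthogonal with squared norms $e^{ku(n\hbar)}$. The fiducial state may be placed at any point $t=b$ of the trajectory, which we call the *base point*. This replaces $u(n\hbar)$ by $u(b+n\hbar)-u(b)$. After multiplying all functions by a common nonvanishing factor, we obtain the orthonormal basis and the reproducing kernel
$$e_n=\exp\{k(t_n\bar z-u(t_n)/2)\},\qquad t_n=b+n\hbar,\qquad K=\sum_{n\in\mathbb Z}|e_n|^2 .$$

On a torus, $g'$ has the period $T_0$ of the trajectory. In the *nonresonance version*, $T_0/\hbar$ is irrational and one works on the covering cylinder. In the *resonance version*, $T=N\hbar$ is the least common multiple of $T_0$ and $\hbar$, one works on the torus $t\bmod T$, and $g$ is $T$-periodic modulo $2\pi i$, as in [1, Theorem 3.2]. The basis and the kernel are then
$$E_r=\sum_{n\equiv r\ (N)}e_n,\qquad K^N=\sum_{r=0}^{N-1}|E_r|^2 .$$
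Here $u(t+T)=u(t)+2\tau Tt+u(T)$, so $\varphi(x+2\tau T)=\varphi(x)+Tx+2\tau T^2-u(T)$ and
$$(e_{n+N}\overline{e_{l+N}}\,e^{-k\varphi})(\bar z+\tau T)=(e_n\overline{e_l}\,e^{-k\varphi})(\bar z).\tag{2.1}$$

Let $\mathcal K$ stand for $K$ or $K^N$. A real measure $dm$, possibly of variable sign, is *reproducing* if
$$\frac1{2\pi\hbar}\int_{\mathfrak X}\frac{|\psi|^2}{\mathcal K}\,dm=\|\psi\|^2\tag{2.2}$$
for every $\psi$ in the Hilbert space, with absolute convergence. Its *variation* $\mathcal V(m)$ is the supremum of the left side over $\|\psi\|=1$, with $|dm|$ in place of $dm$. A positive reproducing measure has variation $1$.

Let $\mathcal P_z$ be the coherent states of [1], $L^0$ their closed span, and $\Pi$ the projector onto $\mathcal P_z$. The map $\mathcal P\mapsto\psi=(\mathcal P,\mathcal P_z)$ is a unitary intertwiner, and $(\Pi\mathcal P,\mathcal P)=|\psi|^2/\mathcal K$. These facts involve no measure. By polarization, (2.2) is equivalent to the remaining assertions of [1, Theorems 4.1, 4.2], namely the weak identities
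$$\frac1{2\pi\hbar}\int\Pi\,dm=I_{L^0},\qquad \mathcal P=\frac1{2\pi\hbar}\int\frac{\psi}{\mathcal K}\,\mathcal P_z\,dm .\tag{2.3}$$

Now consider real measures $\sigma$ on $\mathbb R$ satisfying
$$\int e^{kt_nx}\,d\sigma(x)=e^{ku(t_n)}\qquad(n\in\mathbb Z),\tag{2.4}$$
and put $\mathcal V(\sigma)=\sup_n\int|e_n|^2|d\sigma|$. In the resonance version, call $\sigma$ *periodic* if $e^{k\varphi}d\sigma$ has period $2\tau T$.

**Lemma 2.1.** *Let $\sigma$ solve (2.4) with $\mathcal V(\sigma)<\infty$, and let it be periodic in the resonance version. Then $dm=\hbar\mathcal K\,d\sigma\,ds$ is reproducing and $\mathcal V(m)=\mathcal V(\sigma)$. Conversely, every reproducing measure on a cylinder gives a solution with $\mathcal V(\sigma)\le\mathcal V(m)$, positive if $dm$ is positive.*

*Proof.* Integration in $s$ removes all products $e_n\overline{e_l}$ with $n\ne l$. On the resonant torus, (2.1) unfolds the integral of $\sum_{n\equiv r}|e_n|^2$ over a period into the integral of $|e_r|^2$ over $\mathbb R$. For the converse, take the image of $dm/(2\pi\hbar K)$ under $x$. ∎

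Suppose $M:=\sup u''<\infty$. By Hölder's inequality between neighbouring points $t_n$, the entire function $F(t)=\int e^{ktx}d\sigma$ satisfies
$$|F(a+iy)|\le\mathcal V(\sigma)\,e^{ku(a)+M\hbar}.\tag{2.5}$$
Moreover, $K\ge e^{k\varphi-M\hbar}$ and $|e_n|^2\le e^{k\varphi-k\beta(t_n-t)^2}$ at $x=u'(t)$. Since $T\ge T_0$, it follows for small $\hbar$ that
$$\sum_{n\equiv l\ (N),\ n\ne l}|e_ne_l|\le e^{-ck}K,\qquad K^N=K\,(1+O(e^{-ck})).\tag{2.6}$$

## 3. Reproducing measures and coherent transforms

In this section $\gamma$ need not be bounded above. Put
$$G(x)=\frac{e^{-x^2/(2\beta\hbar)}}{\sqrt{2\pi\beta\hbar}},\qquad B(x)=\frac1{2\pi}\int_{-\pi}^{\pi}G(x+i\eta)\,d\eta .$$
The function $B$ is real on $\mathbb R$. Since $\int e^{lx}G(x+i\eta)\,dx=e^{-il\eta+\beta\hbar l^2/2}$, for integer $l$ we have
$$\int e^{lx}B\,dx=\delta_{l0},\qquad \int e^{lx}|B|\,dx\le e^{\pi^2/(2\beta\hbar)+\beta\hbar l^2/2}.\tag{3.1}$$
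With $x_n=u'(t_n)$, define
$$\sigma(x)=\sum_{n\in\mathbb Z}e^{k(u(t_n)-t_nx)}B(x-x_n).\tag{3.2}$$

**Theorem 3.1.** *For all $g$, $\tau>\tau_0$, $\hbar>0$ and $b$, the measure $dm=\hbar\mathcal K\sigma(x)\,dx\,ds$ is reproducing, on the cylinder and on the torus in both versions. Its density is real-analytic in $z,\bar z$, and*
$$\mathcal V(m)\le e^{\pi^2/(2\beta\hbar)}\sum_{l\in\mathbb Z}e^{-\beta\hbar l^2/2}.$$
*Thus (2.3) holds with no additional hypothesis.*

*Proof.* From $u''\ge2\beta$ we get
$$u(t_n)-t_nx\le-\varphi(x)+\frac{(x-x_n)^2}{4\beta},\qquad x_{n+1}-x_n\ge2\beta\hbar .$$
On a compact set of complex $x$, the $n$th term of (3.2) is therefore $O(e^{-(\operatorname{Re}x-x_n)^2/(4\beta\hbar)})$. So $\sigma$ is entire. Next,
$$|e_{n+l}|^2|e_n|^{-2}=e^{l(x-x_n)}\exp\{-k(u(t_{n+l})-u(t_n)-l\hbar x_n)\}.$$
The last factor equals $1$ for $l=0$ and is at most $e^{-\beta\hbar l^2}$. Hence (3.1) gives the bound for $\mathcal V(\sigma)$ and, by termwise integration, (2.4). In the resonance version $\sigma$ is periodic by (2.1). Apply Lemma 2.1. ∎

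**Remark 3.1.** If $\beta\hbar\ge\ln2$, the numbers $c_n=e^{ku(t_n)}$ satisfy $c_{n-1}c_{n+1}\ge4c_n^2$. By [9, Theorem 3], all determinants $\det(c_{l+i+j})_{0\le i,j\le n}$ are then positive. By [5], this implies that (2.4) has a positive solution. For fixed $\tau$ this says nothing as $\hbar\to0$.

## 4. Positive measures and the critical value

From now on $\gamma$ is bounded. This is automatic on a torus and holds in the class $g\in S_1$ of [1, Lemma 3.2]. Unless stated otherwise, $g$ does not depend on $\hbar$. Complex values of $t$ are written $t=a+iy$. Constants do not depend on $\hbar$ or $b$, and only those written $C_\varepsilon$ depend on $\varepsilon$.

First we construct the objects in terms of which $\tau_c$ is defined. For $\xi=x+i\eta$, $|\eta|<\pi$, put
$$\Psi(\xi)=\frac1{2\pi}\int_{\mathbb R}\frac{\varphi(v)\,dv}{\cosh((\xi-v)/2)} .$$
The real part of the kernel is a probability density in $v$, with mean $x$ and variance $\pi^2-\eta^2$. Hence $\operatorname{Re}\Psi\to\varphi(x)$ as $|\eta|\to\pi$, and
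$$\frac1M\le\operatorname{Re}\Psi''\le\frac1{2\beta},\qquad |\operatorname{Re}\Psi'(\xi)-\varphi'(x)|\le\frac{\sqrt{\pi^2-\eta^2}}{2\beta}.\tag{4.1}$$
So $\Psi'$ maps the strip conformally onto a domain $\Omega\supset\mathbb R$, symmetric about $\mathbb R$. The inverse $\xi(t)$ is $M$-Lipschitz, and $\eta/M\le y\le\eta/(2\beta)$ for $\eta\ge0$. In particular, $|\eta|\to\pi$ as $t$ approaches a point of $\partial\Omega$, and
$$\{|y|<\pi/M\}\subset\Omega\subset\{|y|<\pi/(2\beta)\}.$$
Put $w(t)=t\xi(t)-\Psi(\xi(t))$, so that $w'=\xi$ and $|w''|\le M$. Define
$$D(t)=\begin{cases}u(a)-\operatorname{Re}w(t)-\pi|y|,&t\in\Omega,\\0,&t\notin\Omega,\end{cases}\qquad f=D|_{\mathbb R}=u-w .$$

**Lemma 4.1.** *The function $D$ is Lipschitz on $\mathbb C$, and in $\Omega$*
$$\frac{(\pi-|\eta|)^2}{2M}\le D\le C(\pi-|\eta|).$$
*The function $u(a)-\pi|y|-D$ is subharmonic on $\mathbb C$. The functions $f$, $1/f$, $f'$, $f''$ are bounded.*

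*Proof.* Let $t=\Psi'(x+i\eta)$, $\eta\ge0$. Taylor's formula for $\operatorname{Re}\Psi$ between the heights $\eta$ and $\pi$ gives
$$D=[u(a)+\varphi(x)-ax]+\int_\eta^\pi(\pi-v)\operatorname{Re}\Psi''(x+iv)\,dv.\tag{4.2}$$
The bracket lies between $(u'(a)-x)^2/(2M)$ and $M(a-\varphi'(x))^2/2$. With (4.1), this proves the two bounds and the continuity of $D$. It also gives, in $\Omega\setminus\mathbb R$,
$$|\nabla D|^2=(u'(a)-x)^2+(\pi-|\eta|)^2\le2MD .$$
The Lipschitz property and the claims about $f$ follow.

In $\Omega$, the function $u(a)-\pi|y|-D=\operatorname{Re}w$ is harmonic. It remains to prove $\Delta D\le u''(a)$ off $\mathbb R$. Take a smooth convex $\rho$ with $\rho=0$ on $[0,\varepsilon]$, $\rho'=1$ on $[2\varepsilon,\infty)$ and $\rho''\le2/\varepsilon$. Then
$$\Delta\rho(D)\le u''(a)+8M\,\mathbf 1_{\{0<D<2\varepsilon\}} .$$
Let $\varepsilon\to0$ in the sense of distributions. ∎

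For odd $j\ge1$, consider the curve and the region
$$\Gamma_j=\{f(v)+i\pi jv:\ v\in\mathbb R\},\qquad R_j=\{p:\ 0<\operatorname{Re}p<f(\operatorname{Im}p/(\pi j))\}.$$

**Condition (C).** *For each odd $j\ge1$ there is a function $Z_j$, holomorphic in $R_j$ and continuous up to $\Gamma_j$, such that*
$$Z_j(f(v)+i\pi jv)=v\quad(v\in\mathbb R),\qquad \operatorname{Re}p\le D(Z_j(p))\quad(p\in R_j).$$

The *critical value* is
$$\tau_c=\inf\{\tau>\tau_0:\ \text{(C) holds}\}\in[\tau_0,\infty].$$
For example, if $g=0$, then $f=\pi^2/(4\tau)$, $D=\tau(\pi/(2\tau)-|y|)_+^2$ and $Z_j=(p-f)/(i\pi j)$. In that case (C) holds for all $\tau>0$.

**Lemma 4.2.** *Assume (C). For each $j$ and $\varepsilon>0$, the functions $Z_j'$ and $Z_j-p/(i\pi j)$ are bounded in $R_j\cap\{\operatorname{Re}p\ge\varepsilon\}$ and continuous up to $\Gamma_j$. Moreover, $f$ and $u''$ have bounded holomorphic extensions to some strip $|y|<r_0$.*

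*Proof.* Since $D(Z_j)>0$, the values of $Z_j$ lie in $\Omega$. Thus $\operatorname{Im}Z_j$ is a bounded harmonic function vanishing on $\Gamma_j$, which is a graph with bounded first and second derivatives. By the local boundary estimate [15, §8.11], its gradient is bounded and uniformly Hölder continuous up to $\Gamma_j$ in $\operatorname{Re}p\ge\varepsilon$. Integration along horizontal segments completes the first claim.

On $\Gamma_1$, the derivative $Z_1'=1/(f'+i\pi)$ is bounded away from zero. By the inverse function theorem, $Z_1$ has local inverses on upper half-discs of a fixed radius, centred at all real points. There $Z_1^{-1}(t)-i\pi t$ is uniformly bounded, and on the diameter it equals $f$. Reflection extends $f$ to a strip, and $u''=f''+w''$ is bounded in a narrower one. ∎

The next lemma says that smallness on the lattice spreads to a strip.

**Lemma 4.3.** *Given $A,r_0,c_0>0$, there are $r,c>0$ with the following property for all large $k$. If $U$ is real, $U''\le2A$, and $H$ is holomorphic in $|y|<r_0$ with*
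$$|H(t)|\le e^{k(U(a)+Ay^2+c)},\qquad |H(t_n)|\le e^{k(U(t_n)-c_0)},$$
*then $|H(t)|\le e^{k(U(a)-c)}$ for $|y|\le r$.*

*Proof.* Fix $a$, let $4r<r_0$, and put $H_1=He^{-k(U(a)+U'(a)(t-a))}$. On the disc $|t-a|\le4r$ we have $|H_1|\le e^{k(16Ar^2+c)}$.

Let $P$ be the Lagrange polynomial of $H_1$ at the $q\ge kr$ lattice points of $[a-r,a+r]$. On the same disc,
$$|P|\le e^{k(Ar^2-c_0)}\sum_{i=0}^{q-1}\frac{(5kr)^{q-1}}{i!\,(q-1-i)!}\le e^{k(Ar^2+10r-c_0)}.$$
Divide $H_1-P$ by the Blaschke factors of these $q$ points. Each factor has modulus at most $1/2$ for $|t-a|\le r$. So on this smaller disc
$$|H_1|\le2e^{k(Ar^2+10r-c_0)}+2^{-kr}e^{k(16Ar^2+c)}.$$
Choose first $r$ and then $c$ small. ∎

Call $\tau$ *regular* if, for all small $\hbar$ and all $b$, there is a reproducing measure
$$dm=(1+O(\hbar))\,dt\,ds,$$
with the remainder uniform on $\mathfrak X$ and in $b$. On a torus this is required in both versions. Such a measure is positive.

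**Lemma 4.4.** *Let $u''$ be bounded and holomorphic in $|y|<r_0$. Let $W$ be a continuous subharmonic function with $W+\pi|y|\le u(a)$. Suppose that for all small $\varepsilon>0$, all $k\ge1$ and all $b$ there is a smooth function $F_1$, supported in a fixed horizontal strip and holomorphic for $|y|<r_0$, such that*
$$F_1(t_n)=e^{ku(t_n)},\qquad |F_1|\le C_\varepsilon e^{k(u(a)+\varepsilon)},\qquad |\bar\partial F_1|\le C_\varepsilon e^{k(W+\pi|y|+\varepsilon)}.$$
*Then $\tau+\delta$ is regular for every $\delta>0$.*

*Proof.* We first make $F_1$ entire. The function $\alpha=\bar\partial F_1/\sin\pi k(t-b)$ is $O(e^{k(W+\varepsilon)})$. Hörmander's theorem [13, Theorem 4.4.2] solves $\bar\partial q=h$ with
$$\int|q|^2e^{-2kW}(1+|t-l|^2)^{-2}\le\int|h|^2e^{-2kW}.$$
For $l\in\mathbb Z$, let $q_l$ be this solution for $h=\alpha\,\mathbf 1_{\{l\le a<l+1\}}e^{(t-l)^2}$. Put $q=\sum_lq_le^{-(t-l)^2}$. Then $\bar\partial q=\alpha$, and the $L^2$ norm of $qe^{-kW}$ on the unit disc about $a+iy$ is at most $C_\varepsilon e^{k\varepsilon+2y^2}$.

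The function $F=F_1-q\sin\pi k(t-b)$ is entire. Since $q$ is holomorphic near $\mathbb R$, we have $F(t_n)=e^{ku(t_n)}$. The mean value inequality for $Fe^{-ku'(a)(t-a)}$ on a disc of radius $k^{-1/2}$ gives
$$|F(a+iy)|\le C_\varepsilon\sqrt k\,e^{k(u(a)+\varepsilon)+2y^2}.\tag{4.3}$$
Also $\operatorname{Re}u(t)\le u(a)+Ay^2$ in the strip, for some $A$. So Lemma 4.3 provides $r,c$, independent of $\varepsilon$, such that for $\varepsilon<c$ and large $k$
$$|F-e^{ku}|\le e^{k(u(a)-c)}\qquad(|y|\le r).\tag{4.4}$$

Let $\tilde u=u+\delta t^2$, with Legendre transform $\tilde\varphi$. Decrease $r$ so that $\operatorname{Re}\tilde u''\ge\delta$ for $|y|\le r$, and fix $\varepsilon<\min(c,\delta r^2/4)$. Define
$$\sigma(x)=\operatorname{Re}\frac k{2\pi}\int_{\mathbb R}F(t)\,e^{k\delta t^2-ktx}\,dy .$$
By (4.3), for large $k$ the integral converges and does not depend on $a$. Hence $\sigma$ decays faster than any exponential, and Fourier inversion shows that it solves (2.4) for $\tilde u$.

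Given $x$, choose $a$ with $\tilde u'(a)=x$. By (4.3) and (4.4), discarding $|y|>r$ and replacing $F$ by $e^{ku}$ changes $e^{k\tilde\varphi}\sigma$ by an exponentially small amount. The remaining phase, $\tilde u(t)-\tilde u(a)-iyx$, has real part at most $-\delta y^2/2$. Its derivatives in $y$ are bounded uniformly in $a$. Laplace's method therefore gives, uniformly,
$$\sigma=e^{-k\tilde\varphi}\sqrt{\frac{k}{2\pi\tilde u''(a)}}\;\rho(x),\qquad \rho=1+O(\hbar).$$

For the kernel, put $J(v)=e^{k(vx-\tilde u(v)-\tilde\varphi(x))}$. The trapezoidal rule gives $|\hbar\sum J(t_n)-\int J|\le\hbar^2\int|J''|=O(\hbar^{3/2})$, and so
$$K=e^{k\tilde\varphi}\sqrt{2\pi k/\tilde u''(a)}\,(1+O(\hbar)).$$
Since $dx=\tilde u''dt$, Lemma 2.1 yields the required measure on the cylinder.

In the resonance version, (2.1) shows that translating $\rho$ by $2(\tau+\delta)T$ preserves the moment conditions. Each condition pairs $\rho$ with an integrable function. So a weak-$*$ limit in $L^\infty$ of the averages of these translates gives a periodic solution with the same bound on $\rho-1$. It remains to use (2.6). ∎

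Both directions of the main theorem rest on the following sums and integrals. For a smooth $\chi$ that decays like a Gaussian together with its derivative, put
$$S(\chi)=\hbar\sum_n(-1)^n\chi(t_n)e^{kf(t_n)},\qquad I_j(\chi)=\int_{\mathbb R}\chi(v)e^{k(f(v)+i\pi jv)}\,dv .$$
As a function of $b$, the sum $S$ is continuously differentiable and changes sign under $b\mapsto b+\hbar$. Its Fourier series is
$$S(\chi)=\sum_{j\ \mathrm{odd}}e^{-i\pi jkb}I_j(\chi).\tag{4.5}$$

**Lemma 4.5.** *If (C) holds at $\tau$, then every larger value is regular.*

*Proof.* Let $\chi_t(v)=e^{-(v-t)^2}/(t-v)$ and
$$F_0(t)=\pi^{-1}e^{kw(t)}\,\sin\pi k(t-b)\;S(\chi_t).$$
This function is holomorphic in $\Omega$, and $F_0(t_n)=e^{ku(t_n)}$. We claim that for small $\varepsilon$
$$|S(\chi_t)|\le C_\varepsilon e^{k(D(t)+C\varepsilon)}\qquad(t\in\Omega,\ |y|\ge2\varepsilon).\tag{4.6}$$

By Lemma 4.2, the contour of $I_j$ may be moved to $\operatorname{Im}v=\varepsilon\operatorname{sgn}j$. This gives $|I_j|\le C_\varepsilon e^{k(C-\pi|j|\varepsilon)}$, so the terms of (4.5) with large $|j|$ have a bounded sum. Since $I_{-j}(\chi_t)=\overline{I_j(\chi_{\bar t})}$, it suffices to treat one fixed $j>0$.

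Write $I_j=\int_{\Gamma_j}e^{kp}\chi_t(Z_j)Z_j'\,dp$ and move the contour to $\operatorname{Re}p=\varepsilon$. This is permitted for almost every $t$. Let $n(t)$ be the number of roots of $Z_j(p)=t$ that are crossed, counted with multiplicity. By (C), each root contributes at most $2\pi e^{kD(t)}$. Hence
$$|I_j(\chi_t)|\le2\pi n(t)e^{kD(t)}+C_\varepsilon e^{k\varepsilon}\int_{\mathbb R}|\chi_t(Z_j(\varepsilon+iv))|\,dv .$$
The left side is subharmonic in $t\notin\mathbb R$, so we average over a disc of radius $\varepsilon$. The integral of $n$ over the disc equals the integral of $|Z_j'|^2$ over its preimage in $\operatorname{Re}p>\varepsilon$. This is at most $C_\varepsilon$ by Lemma 4.2. The average of the last integral is also at most $C_\varepsilon$, because $1/|t-Z_j|$ is locally integrable in $t$ and $Z_j-p/(i\pi j)$ is bounded. As $D$ is Lipschitz, (4.6) follows.

Thus $|F_0|\le C_\varepsilon e^{k(u(a)+C\varepsilon)}$ for $|y|\ge2\varepsilon$. To extend this bound to $|y|\le2\varepsilon$, fix a real $a_1$ and apply the maximum principle in that strip to the bounded function
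$$F_0(t)\exp\{-k[u(a_1)+u'(a_1)(t-a_1)+M(t-a_1)^2/2]\}.$$

Finally, let $F_1=\zeta(\operatorname{Im}\xi(t))F_0$, extended by zero. Here $\zeta$ is smooth, equals $1$ on $[-\pi+2\varepsilon,\pi-2\varepsilon]$, and vanishes outside $[-\pi+\varepsilon,\pi-\varepsilon]$. Then $|\bar\partial F_1|\le C_\varepsilon|F_0|$, and $D\le C\varepsilon$ on the support of $\bar\partial F_1$. After rescaling $\varepsilon$, Lemma 4.4 applies with $W=u(a)-\pi|y|-D$. ∎

**Lemma 4.6.** *Fix a dense set of values of $\hbar$. Suppose that for each $\varepsilon>0$ and all sufficiently small $\hbar$ in this set, (2.4) has a solution with $\mathcal V(\sigma)\le e^{k\varepsilon}$ for a dense set of base points. Then (C) holds.*

*Proof.* We use the following test functions, where $n\ge0$, $t_*\notin\mathbb R$, and the constants may depend on $\chi$:
$$\chi=v^ne^{-v^2}\ \text{ with }d_\chi=0;\qquad \chi=(v-t_*)^{-n}e^{-v^2}\ \text{ with }d_\chi=D(t_*).$$

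With $F$ as in (2.5), put $Q=Fe^{-kw}/\sin\pi k(t-b)$ in $\Omega$. Then $|Q|\le Ce^{k(D+\varepsilon)}$ for $|y|\ge\hbar$ and on the vertical lines $a=t_n+\hbar/2$. The residues of $Q\chi$ at the lattice points add up to $S(\chi)/\pi$.

Apply the residue theorem in $\Psi'(\{|\eta|<\pi-\varepsilon\})$, truncated by distant vertical lines of this kind. If $t_*\in\Omega$, remove the disc of radius $\varepsilon$ about $t_*$. On the two long boundary curves, $D\le C\varepsilon$, $|dt/dx|\le C_\varepsilon$ and $da/dx\ge1/M$. On the circle, $D\le D(t_*)+C\varepsilon$. Hence
$$|S(\chi)|\le C_\varepsilon e^{k(d_\chi+C\varepsilon)}.\tag{4.7}$$
By continuity this holds for all $b$ and all large $k$. Taking Fourier coefficients in (4.5), we obtain for every $\varepsilon>0$
$$|I_j(\chi)|\le C_\varepsilon e^{k(d_\chi+\varepsilon)}\qquad(k\ge0).\tag{4.8}$$

It remains to derive (C) from (4.8). Fix an odd $j\ge1$ and put
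$$\mathcal C(p)=\int_{\mathbb R}\frac{\chi(v)\,dv}{p-f(v)-i\pi jv},\qquad \mathcal L(p)=\int_0^\infty e^{-kp}I_j(\chi)\,dk .$$
The first function is holomorphic off $\Gamma_j$, and the second for $\operatorname{Re}p>d_\chi$. They agree for large $\operatorname{Re}p$, hence in the whole part of that half-plane to the right of $\Gamma_j$. The function $Y_\chi=(\mathcal L-\mathcal C)/(2\pi i)$ is holomorphic in $R_j\cap\{\operatorname{Re}p>d_\chi\}$. By the Sokhotski–Plemelj formula, it has the continuous boundary values $\chi(v)/(f'(v)+i\pi j)$ on $\Gamma_j$.

Write $Y_n$ for the function belonging to $v^ne^{-v^2}$, and set $Z_j=Y_1/Y_0$. This is meromorphic in $R_j$ and has boundary values $v$. By boundary uniqueness, $Z_j^nY_0=Y_n$ for all $n$. Since $Y_0\not\equiv0$, the function $Z_j$ has no poles.

Every component of $R_j\cap\{\operatorname{Re}p>D(t_*)\}$ borders on an arc of $\Gamma_j$. So, for the second family of test functions, $(Z_j-t_*)^nY_\chi=Y_0$ on this set for all $n$. It follows that $Z_j\ne t_*$ there.

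We have shown that $\operatorname{Re}p\le D(Z_j(p))$ whenever $Z_j(p)\notin\mathbb R$. Such $p$ are dense, because $Z_j$ is not constant. By continuity the inequality holds throughout $R_j$. ∎

**Theorem 4.1.** *Let $\gamma$ be bounded.*

(a) *If $\tau>\tau_c$, then for all small $\hbar$ and all base points the identities (2.3) hold with a positive measure $dm=(1+O(\hbar))\,dt\,ds$. This is true on the cylinder and on the torus in both versions.*

(b) *If $\tau_0<\tau<\tau_c$, there are $c>0$, a sequence $\hbar_i\to0$ and base points $b_i$ for which every reproducing measure has $\mathcal V(m)\ge e^{c/\hbar_i}$. In particular, none is positive. On a torus, the $\hbar_i$ can be taken nonresonant and all $b_i$ equal to any prescribed point.*

(c) *Condition (C) holds for every $\tau>\tau_c$.*

*Proof.* Part (a) is Lemma 4.5. If (b) failed, Lemmas 2.1 and 4.6 would give (C) at $\tau$, contrary to the definition of $\tau_c$.

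On a torus one base point suffices for this argument. Indeed, $u(t+T_0)-u(t)$ is affine, so a solution for $b$ gives solutions of the same variation for all points of $b+T_0\mathbb Z+\hbar\mathbb Z$. This set is dense when $\hbar$ is nonresonant.

Part (c) follows from (a) and Lemma 4.6. ∎

Part (b) also shows that the exponential growth of the bound in Theorem 3.1 is unavoidable.

## 5. Analyticity and estimates of the critical value

Let $d_*\in[0,\infty]$ be the supremum of those $d$ for which $\gamma$ has a bounded holomorphic extension to $|y|<d$, with $d_*=0$ if there are none. On a torus, $d_*>0$ means simply that $\operatorname{Re}g$ is real-analytic.

**Theorem 5.1.** (a) *The value $\tau_c$ is finite if and only if $d_*>0$. For $0<d<d_*$,*
$$\tau_c\le\frac{\pi}{4d}-\inf_{|y|<d}\operatorname{Re}\gamma .\tag{5.1}$$

(b) *The constant $\pi/4$ is sharp: if $d_*>0$, then $\tau_c(\lambda g)\to\pi/(4d_*)$ as $\lambda\downarrow0$.*

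(c) *If $\gamma$ is nonconstant and attains its infimum, then $\tau_c>\tau_0$.*

*Proof.* (a) Finiteness implies $d_*>0$ by Lemma 4.2. Conversely, let $\tau$ equal the right side of (5.1), and put $\kappa=\pi/(4d)$. In the strip $\operatorname{Re}u''\ge2\kappa$, so $\operatorname{Re}u(t)\le u(a)-\kappa y^2$. The function $W=u(a)-\kappa y^2-\pi d$ is subharmonic, and
$$W+\pi|y|=u(a)-\kappa(|y|-2d)^2\le u(a).$$
Take $F_1=\zeta(y)e^{ku(t)}$, where $\zeta$ falls from $1$ to $0$ on $d-2\varepsilon\le|y|\le d-\varepsilon$. On that set,
$$|\bar\partial F_1|\le C_\varepsilon e^{k(W+\pi d)}\le C_\varepsilon e^{k(W+\pi|y|+2\pi\varepsilon)}.$$
By Lemma 4.4, all larger values of $\tau$ are regular. Theorem 4.1(b) now gives (5.1).

(b) The upper limit is at most $\pi/(4d_*)$ by (5.1). Since $\tau_0(\lambda g)\to0$, this settles the case $d_*=\infty$.

Otherwise fix $0<\tau<\pi/(4d_*)$. By Theorem 4.1(c), it suffices to show that (C) fails at $\tau$ for all small $\lambda$. Suppose that it holds for arbitrarily small $\lambda$.

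We have $\varphi''=1/(2\tau)+O(\lambda)$, so $\Psi'-\varphi'=O(\lambda)$ on $\mathbb R$. Then (4.2) gives $f=f_0+O(\lambda)$, where $f_0=\pi^2/(4\tau)$. The function
$$E(p)=i\pi Z_1(p)-p+f_0$$
has uniformly bounded real part in $R_1$ and is $O(\lambda)$ on $\Gamma_1$. The maximum principle for $(e^E-1)\lambda^{-p/(2f_0)}$ yields
$$|e^E-1|\le C\lambda^{\operatorname{Re}p/(2f_0)}.$$
Fix a small $\delta>0$. For small $\lambda$, connectedness gives $|E|<\delta$ on $R_1\cap\{\operatorname{Re}p\ge\delta\}$.

Thus $Z_1$ maps $\Gamma_1$ onto $\mathbb R$ and maps the line $\operatorname{Re}p=\delta$ above the height $d_1=(f_0-2\delta)/\pi$. By the argument principle, it takes each value with $0<y<d_1$ exactly once between these two curves. So $Z_1^{-1}(t)-i\pi t=f_0-E$ and its reflection extend $f$ boundedly to $|y|<d_1$.

For small $\lambda$ this strip lies in $|y|<\pi/M$, where $|w''|\le M$. Hence $u''$ is bounded in every narrower strip, and $d_*\ge\pi/(4\tau)-2\delta/\pi$. This is false for small $\delta$.

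(c) Suppose $\tau_c=\tau_0$, so that $d_*>0$. For $\tau_0<\tau<\tau_0+1$, take positive solutions of (2.4) and apply Lemma 4.3 to $F-e^{ku}$. With (2.5), we get $|e^{ku(t)}|\le3e^{ku(a)}$ for $|y|\le r$ and large $k$, where $r$ is independent of $\tau$. Hence $\operatorname{Re}u(t)\le u(a)$ in this strip, and the inequality persists at $\tau=\tau_0$.

For $\tau=\tau_0$, near a minimum point $a_1$ of $\gamma$, the function $u(a_1+v)$ is an affine function plus $cv^n+O(v^{n+1})$, with $c>0$ and $n\ge4$. The inequality then fails at $v=\varepsilon e^{2\pi i/n}$ for small $\varepsilon$. ∎

**Remark 5.1.** Suppose that $|\gamma|\le A$ in $|y|<d$ and $\tau>A+\pi/(4d)$. The constants in the proof of regularity in (a) then depend only on $A$, $d$ and $\tau$. So this conclusion remains true when $g$ depends on $\hbar$.

Now we turn to a single base point and to the resonance version.

**Theorem 5.2.** *Suppose that for some $\tau>\tau_0$, one base point and some $\hbar_0$, a positive reproducing measure exists for every $\hbar=2^{-i}\hbar_0$, $i\ge0$. Then $d_*>0$. In particular, on a torus, $\operatorname{Re}g$ is real-analytic if and only if some $\tau$ admits positive reproducing measures for all $\hbar=T_0/N$ with $N$ large.*

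*Proof.* On a cylinder let $\sigma$ be as in Lemma 2.1. On a resonant torus, lift $dm/(2\pi\hbar K^N)$ to the cylinder and take its image under $x$. By (2.2), the total mass of $dm$ is then $2\pi\hbar N$, so unfolding and (2.6) give $\int|e_n|^2d\sigma=1+O(Ne^{-ck})$. In either case $F_k(t)=\int e^{ktx}d\sigma$ satisfies
$$F_k(t_n)=e^{ku(t_n)}(1+O(e^{-c_0k})).$$

Put $G_k(t)=|F_k(t)|e^{-ku(a)}$. Since $\ln F_k$ is convex on $\mathbb R$, for large $k$ we have $G_k\ge1/2$ on $\mathbb R$ and $G_k\le2$ everywhere. The lattice for $2k$ contains the lattice for $k$. So Lemma 4.3 applies to $F_{2k}-F_k^2$ with $U=2u$ and gives
$$G_{2k}\ge G_k^2-e^{-ck}\qquad(|y|\le r).$$

Fix a large $k_1$ in the sequence with $2e^{-ck_1/2}\le1/4$. By Cauchy's estimates, $G_{k_1}\ge1/4$ in some strip $|y|<r_1\le r$. By induction, $G_k\ge2e^{-ck/2}$ in this strip for all $k=2^ik_1$.

Hence the functions $\hbar\ln F_k$ are holomorphic there, and their real parts differ from $u(a)$ by a bounded amount. They form a normal family and converge to $u$ on $\mathbb R$. So $u$ extends holomorphically with $|\operatorname{Re}u(t)-u(a)|\le C$. The Borel–Carathéodory inequality, applied to $u$ minus its tangent lines, bounds $u''$ in a narrower strip.

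The last assertion now follows from Theorems 4.1(a) and 5.1(a). ∎

**Corollary 5.1.** *Let $\tau_0<\tau<\tau_c$. The set of base points that admit a positive reproducing measure for all small $\hbar$ is finite on a cylinder and empty on a torus.*

*Proof.* The torus is covered by Theorem 4.1(b), and the case $d_*=0$ by Theorem 5.2. Let $d_*>0$. Since (C) fails, (4.8) fails for some test function $\chi$ and some index $j_0$. By a shift of contour, the terms of (4.5) with $|j|>J$ have a bounded sum for some even $J>j_0$.

Suppose the set contains distinct points $b_1,\dots,b_J$. Each satisfies (4.7) for all large $k$. Cramer's rule for the resulting Vandermonde system gives
$$|P(k)I_{j_0}|\le C_\varepsilon e^{k(d_\chi+\varepsilon)},\qquad P(k)=\prod_{l<l'}\sin\pi k(b_l-b_{l'}).$$
On any interval $[k_1-1,k_1+1]$ we have $|P|\ge1/C_\varepsilon$ outside a set of measure $\varepsilon^2$. The function $I_{j_0}$ is entire in $k$ and is $O(e^{Ck_1})$ on the disc $|k-k_1|\le4$. So a Taylor polynomial of degree $O(k_1)$ approximates it within $1$ on the interval.

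By Remez's inequality [16, §5.1], a polynomial of degree $n$ bounded by $1$ outside such an exceptional set is bounded by $e^{Cn\varepsilon}$ on the whole interval. This yields (4.8) for $I_{j_0}$, a contradiction. ∎

## 6. Examples: a Sklyanin torus and the $su(1,1)$ hyperboloid

**Example 6.1.** Take the torus of [1, Example 5.1], and rescale time so that $T_0=2\pi$ and $q=e^{i\hbar}$. Let $g=\sin t$, so that $\tau_0=1$. The integrand in [1, (4.4)] has modulus
$$\exp\Big\{-\frac{kv^2}{\tau}+2k\Big(1-\cos\frac{x}{2\tau}\cosh\frac v\tau\Big)\Big\},$$
which is not integrable in $v$ when $\cos(x/(2\tau))<0$. Nevertheless, Theorem 3.1 gives the partition of unity for every $\tau>1$. By Theorem 5.1, the threshold of positivity satisfies
$$1<\tau_c\le\pi/4+\cosh1<2.33 .$$

For the smooth, nonanalytic function $g=\sum_{n\ge1}e^{-\sqrt n}\sin nt$, we have $\tau_c=\infty$. By Theorem 5.2, for each $\tau$ there are infinitely many dimensions $N=2^i$ with no positive reproducing measure.

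**Example 6.2.** Take the hyperboloid with parameter $\lambda>0$ in Version II of [1, Example 5.2]. After a shift of $t$,
$$\gamma(t)=-\frac1{2\hbar}\sum_\pm(\ln\Gamma)''\Big(\frac12+\frac{t\pm i\lambda}{\hbar}\Big).$$
The series $(\ln\Gamma)''(\zeta)=\sum_{n\ge0}(n+\zeta)^{-2}$ is bounded in modulus by $\pi/|\operatorname{Im}\zeta|+|\operatorname{Im}\zeta|^{-2}$. Hence $|\gamma|\le4\pi/(3\lambda)+O(\hbar)$ for $|y|<\lambda/2$.

Remark 5.1 applies with $d=\lambda/2$. For $\tau>11\pi/(6\lambda)$ and small $\hbar$, the representation (5.11) of [1] therefore has a positive reproducing measure $(1+O(\hbar))\,dt\,ds$.
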